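\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newcommand{\bM}{{\mathbf M}}
\newcommand{\bG}{{\mathbf G}}
\newcommand{\bQ}{{\mathbf Q}}
\newcommand{\bH}{{\mathbf H}}
\newcommand{\M}{{\mathbb M}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fE}{{\mathfrak E}}
\newcommand{\db}{\bar\partial_{\bM}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Global $\bar\partial_{\mathbf M}$-homotopy for $C^0$-close CR manifolds]
{Global $\bar\partial_{\mathbf M}$-homotopy and rigidity of cohomology
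for $C^0$-close compact $q$-pseudoconcave CR manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider two generic embeddings of a compact manifold into a Hermitian
manifold, whose Levi forms in all unit directions have $q$ eigenvalues
$\le -c$, where $0<c\le1$. We prove that if their uniform distance is at most
$\kappa c$, with $\kappa$ determined by the ambient geometry, then their
tangential Cauchy--Riemann cohomology groups of degree $r<q$ are isomorphic.
We deduce a global homotopy formula with uniform $C^k\to C^{k+1/2}$ estimates.
The derivatives of the embeddings need not be close and the cohomology need not
vanish. The linear dependence on $c$ is sharp.
\end{abstract}

\maketitle

\section{Introduction.}

Throughout the paper $\bG$ is a complex manifold of dimension $n$, $\cB$ is a
holomorphic vector bundle on $\bG$, and $\bM\subset\bG$ is a compact real
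submanifold of codimension $m\ge1$ which is generic, that is,
$T(\bM)+JT(\bM)=T(\bG)|_{\bM}$.

Polyakov \cite{P} considered a regular $q$-pseudoconcave manifold $\bM_0$ of
class $C^p$ with $H^r(\bM_0,\cB)=0$ for some $1\le r<q$. On every $\bM$
sufficiently $C^p$-close to $\bM_0$ he obtained a homotopy formula in degree
$r$, with operators uniformly bounded from $C^k$ to $C^{k-1}$ for $k\le p-7$.
Here regularity means that, locally on the manifold, negative $q$-planes of the
Levi forms can be chosen smoothly over the whole sphere of conormal directions.
For a single smooth manifold, global formulas gaining half a derivative are now
known without regularity, by work of Barkatou, Br\"onnle, Laurent-Thi\'ebaut and
Leiterer \cite{BL}, \cite{LL}, \cite{BLL}; see also Shaw and Wang \cite{SW}.
Laurent-Thi\'ebaut \cite{L2} proved that vanishing is stable under small
perturbations of an abstract CR structure which preserve the complex tangent
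bundle. Both stability theorems assume that derivatives of the perturbation are
small and that the cohomology vanishes.

We show that for embedded manifolds neither assumption is needed, and we find
the correct order of the admissible distance. The proof has two parts. In the
first we enlarge the graph of the embedding to a tube without changing its
cohomology. Ordinary tubular neighborhoods (cf.\ \cite{HN}) would suffice for
$C^2$-small perturbations, but they degenerate at a radius governed by second
derivatives, and tubes around the graph do not. The passage to a product is
suggested by Barth's transplantation of cohomology classes in projective space
\cite{B}. The tools are the local theorem of Andreotti and Grauert \cite{AG} and
the noncharacteristic deformation argument of \cite{KS}. In the second part we
estimate the Kohn Laplacian by the scaling method of Simon \cite{S}, and use the
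first part to exclude small eigenvalues.

We need some notation. Fix Hermitian metrics on $\bG$ and $\cB$, a compact set
$K\subset\bG$, and a compact Riemannian manifold $\M$ of dimension $2n-m$. The
image of a generic embedding $\cE:\M\to K$ is denoted by $\bM$, that of $\cE_0$
by $\bM_0$, and so on. We put
$$\dist(\cE,\cE_0)=\max_{u\in\M}\dist(\cE(u),\cE_0(u)).$$
The inequality $\|\cE\|_p\le A$ will mean that the derivatives of $\cE$ of order
at most $p$ are bounded by $A$ in fixed atlases, that $\cE^{-1}$ is
$A$-Lipschitz for the distance of $\bG$, and that for every unit conormal $\xi$
of $\bM$ the restriction of $\xi\circ J$ to $T(\bM)$ has norm at least $1/A$.
Every generic $C^p$ embedding satisfies this for some $A$.

We write $\cL\rho(X)=\sum\rho_{j\bar k}X_j\bar X_k$ for the Levi form of a
function, and $T'(\bM)$ for the bundle of $(1,0)$-vectors tangent to $\bM$. The
Levi form of $\bM$ at a conormal $\xi$ over $x$ is
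$L_\xi=\cL\rho|_{T'_x(\bM)}$, where $\rho$ is any real $C^2$ function with
$\rho|_{\bM}=0$ and $d\rho(x)=\xi$. For $q\ge1$ let $c_q(\bM)$ be the largest
$c$ such that $L_\xi$ has $q$ eigenvalues $\le-c$ for every unit conormal $\xi$.
This number depends continuously on $\cE$ in the $C^2$ topology, and $\bM$ is
$q$-pseudoconcave exactly when $c_q(\bM)>0$.

By $H^r(\bM,\cB)$ we denote the cohomology of the complex of continuous
tangential $\cB$-valued $(0,r)$-forms $h$ for which $\db h$ is continuous. The
norm $|h|_s$ is the usual $C^s$ norm on $\M$ of $h$, regarded by means of the
metric as a section of $\cE^*(\Lambda^{0,r}T^*(\bG)\otimes\cB)$.

Our main result is the following.

\begin{theorem}\label{Main}
There is $\kappa>0$, depending only on $K$ and the metric of $\bG$, with the
following property. Let $p\ge4$, $0<c\le1$, and let $\cE_0,\cE:\M\to K$ be
generic $C^p$ embeddings such that
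\begin{equation}\label{close}
c_q(\bM_0)\ge c,\qquad c_q(\bM)\ge c,\qquad \dist(\cE,\cE_0)\le\kappa c.
\end{equation}
Then for every $\cB$ the following statements hold.
\begin{itemize}
\item[(a)] $H^r(\bM,\cB)\cong H^r(\bM_0,\cB)$ for $0\le r<q$.
\item[(b)] There are linear operators $\bQ^j_{\bM}$, $1\le j\le q$, from
continuous $(0,j)$-forms to $(0,j-1)$-forms, and projections $\Pi^r_{\bM}$,
$0\le r<q$, of finite rank $\dim H^r(\bM_0,\cB)$, such that, with
$\bQ^0_{\bM}=0$,
\begin{equation}\label{homotopy}
h=\db\bQ^r_{\bM}(h)+\bQ^{r+1}_{\bM}(\db h)+\Pi^r_{\bM}(h)
\end{equation}
for every continuous $(0,r)$-form $h$ with continuous $\db h$. For all integers
$0\le k\le p-2$,
\begin{equation}\label{estimate}
|\bQ^j_{\bM}(h)|_{k+1/2}\le C|h|_k,\qquad
|\Pi^r_{\bM}(h)|_{k+1/2}\le C|h|_0 .
\end{equation}
The constant $C$ depends on $\cE$ only through $c$ and a bound
$\|\cE\|_p\le A$.
\end{itemize}
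\end{theorem}

If $H^r(\bM_0,\cB)=0$, the last term of \eqref{homotopy} is absent. A small
$C^p$-neighborhood of a $q$-pseudoconcave $\cE_0$ satisfies \eqref{close} with
fixed $c$ and $A$, so the theorem of \cite{P} follows. Note that $\kappa$ does
not depend on $A$ or $\cB$. Statement (a) also shows that the cohomology in
degrees $r<q$ is constant along every isotopy, however long, through generic
$q$-pseudoconcave embeddings.

If the Levi forms of $\bM_0$ are nondegenerate, closeness in $C^1$ makes a lower
bound for $c_q(\bM)$ unnecessary in (a). This is the case $q_0=0$ of the next
theorem.

\begin{theorem}\label{COne}
Let $\cE_0$ be a generic $q$-pseudoconcave $C^3$ embedding with
$\dim\ker L_\xi\le q_0$ for all conormals $\xi\ne0$. Then $\cE_0$ has a
$C^1$-neighborhood in which every $q$-pseudoconcave $C^3$ embedding satisfies
$H^r(\bM,\cB)\cong H^r(\bM_0,\cB)$ for all $\cB$ and all $r<q-q_0$.
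\end{theorem}

In general, however, \eqref{close} cannot be improved.

\begin{theorem}\label{Sharp}
For all $q\ge2$ and $m\ge1$ there are a compact $\bG$, a line bundle $\cB$, and
smooth generic embeddings $\cE_\epsilon$, $0\le\epsilon\le\epsilon_0$, with
regular $q$-pseudoconcave images of codimension $m$, such that
\begin{itemize}
\item[(i)] the $\cE_\epsilon$ are bounded in $C^2$ and tend to $\cE_0$ in
$C^{1,\alpha}$ for every $\alpha<1$;
\item[(ii)] $\dist(\cE_\epsilon,\cE_0)\le C\epsilon$ and
$c_q(\bM_\epsilon)\ge\epsilon/C$;
\item[(iii)] $H^r(\bM_0,\cB)=0$ and $H^r(\bM_\epsilon,\cB)\ne0$ for all
$1\le r<q$ and $\epsilon>0$.
\end{itemize}
\end{theorem}

Thus $\kappa c$ cannot be replaced by any $\delta(c)$ with
$\delta(c)/c\to\infty$ as $c\to0$, even if $\delta$ is allowed to depend on
$\bM_0$ and $\cB$. At the end of Section~\ref{Examples} we show that the
dependence of $C$ on $A$ in \eqref{estimate} cannot be dropped either.

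\section{Construction of tubes around the graph.}\label{Tubes}

The first step toward Theorem~\ref{Main} is its statement (a), which we shall
need for slightly less smooth embeddings.

\begin{proposition}\label{Rigidity}
There is $\kappa>0$, depending only on $K$ and the metric of $\bG$, such that
$H^r(\bM,\cB)\cong H^r(\bM_0,\cB)$ for $r<q$ whenever the generic $C^3$
embeddings $\cE_0,\cE:\M\to K$ satisfy \eqref{close} with $0<c\le1$.
\end{proposition}

We use two known local results.

\smallskip
(A) {\it On a generic $q$-pseudoconcave submanifold of class $C^3$, germs of
continuous CR functions extend holomorphically, and for $1\le r<q$ every germ of
a continuous $\db$-closed $(0,r)$-form is $\db$ of a germ of a continuous form.}
See \cite{AH} and, for the second assertion, \cite[Theorem 5.9]{BL} or
\cite[Theorem 0.1]{L1}.

\smallskip
(B) {\it Let $\rho$ be a smooth real function on a complex manifold with
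$\rho(a)=0$ and $d\rho(a)\neq0$. If $\cL\rho$ has $q$ negative eigenvalues on
$\ker\partial\rho(a)$, then the local cohomology sheaves
${\mathcal H}^j_{\{\rho\ge0\}}(\cO)$ have zero stalk at $a$ for $j\le q$.}
Equivalently, holomorphic functions on $\{\rho<0\}$ extend across $a$, and
$\varinjlim_{V\ni a}H^j(V\cap\{\rho<0\},\cO)=0$ for $0<j<q$. See \cite{AG}.

\smallskip
The complex defining $H^r(\bM,\cB)$ consists of sections of fine sheaves. Hence
(A) implies that restriction of smooth $\bar\partial$-closed forms from
neighborhoods of $\bM$ induces an isomorphism
\begin{equation}\label{dolbeault}
H^r\left(\bM,\cO(\cB)|_{\bM}\right)\cong H^r(\bM,\cB),\qquad r<q.
\end{equation}

Let $\cF$ be the inverse image of the sheaf $\cO(\cB)$ under the projection
$\M\times\bG\to\bG$. Its sections are locally constant in $u\in\M$ and
holomorphic in $z\in\bG$. For a real $C^2$ function $\Phi(u,z)$ and a chart
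$u\in\R^{2n-m}$ put
$$\widetilde\Phi(\zeta,z)=\Phi(\Re\zeta,z),\qquad \zeta\in\C^{2n-m}.$$
We say that $\Phi$ is {\it $q$-concave} at a point if either $d_u\Phi\ne0$
there, or $d_z\Phi\ne0$ and, in some chart, $\cL\widetilde\Phi$ has $q$ negative
eigenvalues on $\ker\partial\widetilde\Phi$.

\begin{lemma}\label{Deformation}
Let $W\subset\M\times\bG$ be open and let $\Phi:W\to[0,T)$ be a proper $C^2$
function which is $q$-concave wherever it is positive. Then the restriction
$H^r(W,\cF)\to H^r(\{\Phi=0\},\cF)$ is bijective for $r<q$. The same holds with
$\M$ replaced by a point.
\end{lemma}

\noindent{\bf Proof.}
Being $q$-concave is an open condition on the $2$-jet. We approximate $\Phi$ on
$\{\Phi>0\}$ in the fine $C^2$ topology, with error less than
$\frac12\min(\Phi,T-\Phi)$, and so may assume that it is $C^\infty$ on this set.
It remains continuous and proper on $W$ and has the same zeros.

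We claim that if $\Phi(a)=t>0$, then
\begin{equation}\label{local}
{\mathcal H}^j_{\{\Phi\ge t\}}(\cF)_a=0\qquad\text{for } j\le q.
\end{equation}
If $d_u\Phi(a)\ne0$, take $\Phi$ in place of one of the coordinates $u$, keeping
$z$. Then $a$ has a basis of neighborhoods $I\times D$ which meet $\{\Phi<t\}$
in $I'\times D$, where $I$ and $I'$ are boxes and $D\subset\bG$. Both sets have
cohomology $H^*(D,\cO(\cB))$, so \eqref{local} holds for all $j$.

If $d_u\Phi(a)=0$, let $\widetilde\cF$ be the inverse image of $\cF$ under
$(\zeta,z)\mapsto(\Re\zeta,z)$. It is resolved by the complex of $\cB$-valued
holomorphic forms in $d\zeta$, with differential $\partial_\zeta$. The terms of
this complex are locally free $\cO$-modules in nonnegative degrees. Therefore
(B) and the hypercohomology spectral sequence give \eqref{local} for
$\widetilde\Phi$ and $\widetilde\cF$. Multiplying an open set by a box in the
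variables $\Im\zeta$ does not change its cohomology, so \eqref{local} follows.

Put $W_t=\{\Phi<t\}$. For $t<T$ the set $\{\Phi\le t\}$ is compact, and the
$W_{t'}$ with $t'>t$ form a basis of its neighborhoods. By \eqref{local} and the
exact sequence of local cohomology,
$$\varinjlim_{t'>t}H^r(W_{t'},\cF)=H^r(\{\Phi\le t\},\cF)\cong H^r(W_t,\cF),
\qquad r<q,\quad 0<t<T.$$
We now show by induction on $r<q$ that all restrictions between the groups
$H^r(W_t,\cF)$, $0<t\le T$, are bijective. The assertion in degree $r-1$ gives
the Mittag-Leffler condition, so that
$H^r(W_t,\cF)=\varprojlim_{t'<t}H^r(W_{t'},\cF)$ by
\cite[Proposition 2.7.1]{KS}. A projective system on an interval which at each
point equals its limits from both sides is constant
\cite[Proposition 1.7.6]{KS}. This completes the induction, and the lemma
follows on letting $t\to0$.\qed

\medskip
The next lemma relates $q$-concavity to the Levi forms of $\bM$. No other
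second derivatives of $\cE$ appear in it.

\begin{lemma}\label{Criterion}
Let $\Phi(u,z)=\Psi(\cE(u),z)$, where $\Psi(x,z)$ is a real $C^2$ function.
Suppose that $d_u\Phi=0$ and $d_z\Phi\ne0$ at $(u,z)$, so that $\xi=-d_x\Psi$ is
conormal to $\bM$ at $x=\cE(u)$. If the form
$$\cL\Psi(X,Z)+L_\xi(X)$$
is negative definite on a $q$-dimensional subspace of
$\{(X,Z):X\in T'_x(\bM),\ \partial\Psi(X,Z)=0\}$, then $\Phi$ is $q$-concave at
$(u,z)$.
\end{lemma}

\noindent{\bf Proof.}
We work in charts and parametrize the subspace linearly as $(X(\tau),Z(\tau))$,
$\tau\in\C^q$. There is a real affine map $u(\tau)$ with
$\cE(u(\tau))=x+X(\tau)+O(|\tau|^2)$. For a $C^2$ function $f(x,z)$, the Levi
form of $f(\cE(u(\tau)),z+Z(\tau))$ at $\tau=0$ is $\cL f(X,Z)+d_xf(R)$, where
the vector valued form $R$ does not depend on $f$. Taking for $f$ a function of
$x$ which vanishes on $\bM$ and has differential $\xi$, we get
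$\xi(R)=-L_\xi(X)$. Taking $f=\Psi$, we see that $\Phi(u(\tau),z+Z(\tau))$ has
zero differential at $0$ and Levi form $\cL\Psi(X,Z)+L_\xi(X)<0$.

Finally, $u(\tau)=\Re\zeta(\tau)$ for a complex affine map $\zeta(\tau)$. The
function just considered is therefore the composition of $\widetilde\Phi$ with
the holomorphic map $(\zeta(\tau),z+Z(\tau))$.\qed

\medskip
\noindent{\bf Proof of Proposition~\ref{Rigidity}.}
Let $\Psi=\dist^2$. Choose $t_0>0$ so that the closed $t_0$-neighborhood of $K$
is compact, $\Psi$ is smooth near the pairs $(x,z)$ with $x\in K$ and
$\dist(x,z)\le t_0$, and each such pair lies in a fixed compact part of one of
finitely many holomorphic charts.

In a chart put $\psi(x,v)=\Psi(x,x+v)$ and $t=\dist(x,x+v)$. The function $\psi$
vanishes to second order on $v=0$ and has positive definite Hessian in $v$
there. Hence, after decreasing $t_0$,
$$|\psi_x|+|\psi_{xx}|\le Ct^2,\qquad |\psi_{xv}|\le Ct,\qquad
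|\psi_{vv}|\le C,\qquad |\partial_v\psi|\ge t/C.$$
For $t>0$ and $X\in\C^n$ put
$V=-\partial_x\psi(X)\,\overline{\partial_v\psi}/|\partial_v\psi|^2$. Then
$\partial\psi(X,V)=0$ and $|V|\le Ct|X|$. The change of variables $z=x+v$ is
holomorphic, so the vector $Z=X+V$, which is linear in $X$, satisfies
$$\partial\Psi(X,Z)=0,\qquad \cL\Psi(X,Z)=\cL\psi(X,V)\le C_0t^2|X|^2.$$
Here $C_0>0$ depends only on $K$ and the metric. Set
$\kappa=\frac14\min(t_0,1/C_0)$.

Let $\Phi(u,z)=\Psi(\cE(u),z)$, and consider a point where $d_u\Phi=0$ and
$0<t<4\kappa c$. Since $|d_x\Psi|=2t$, there is a $q$-dimensional subspace of
$T'_x(\bM)$ on which
$$\cL\Psi(X,Z)+L_\xi(X)\le(C_0t^2-2ct)|X|^2,$$
and this is negative definite. By Lemma~\ref{Criterion}, $\Phi$ is $q$-concave
there. So Lemma~\ref{Deformation} applies to the tubes
$$W(\cE,t)=\{(u,z):\dist(\cE(u),z)<t\},\qquad 0<t\le4\kappa c.$$
The zero set of $\Phi$ is the graph of $\cE$. Using \eqref{dolbeault}, we find
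that for $r<q$ restriction identifies all the groups $H^r(W(\cE,t),\cF)$ with
$H^r(\bM,\cB)$. The same is true of $\cE_0$.

With $\delta=\kappa c$ we have
\begin{equation}\label{chain}
W(\cE,\delta)\subset W(\cE_0,2\delta)\subset W(\cE,3\delta)
\subset W(\cE_0,4\delta).
\end{equation}
Of the three resulting restriction maps in degree $r$, any two consecutive ones
have a bijective composition. Hence the middle one is bijective.\qed

\medskip
For Theorem~\ref{COne} we stretch the tubes along $\bM_0$, so that the term
$\cL\Psi$ itself becomes negative.

\medskip
\noindent{\bf Proof of Theorem~\ref{COne}.}
We may assume $q_0<q$. Choose finitely many real functions $\rho_a\in C^3(\bG)$
which vanish on $\bM_0$ and whose differentials span its conormal bundle. For
$R\ge1$ put
$$\Psi(x,z)=\sum_a\left(\rho_a(z)-\rho_a(x)\right)^2+R^{-2}\dist(x,z)^2.$$
We use a fixed finite system of charts. As $t\to0$, the functions
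$\psi_t(x,v)=t^{-2}\Psi(x,x+tv)$ converge locally in $C^2$ to
$$\psi(x,v)=\sum_a\ell_a^2+R^{-2}|v|_x^2,\qquad \ell_a(x,v)=d\rho_a(x)(v).$$

Let $x\in\bM_0$ and let $v$ be a unit normal at $x$. The covectors
$\eta=\sum\ell_a\,d\rho_a$ obtained in this way form a compact set of nonzero
conormals. Let $\Lambda$ be the Hermitian endomorphism of $T'_x(\bM_0)$
representing $L_\eta$. By hypothesis and compactness, $|\Lambda X|\ge c'|X|$ on
a subspace of codimension $q_0$, with a fixed $c'>0$. For $X\in T'_x(\bM_0)$ put
$$V=\lambda(X)v-R\Lambda X,\qquad
\lambda(X)=-\partial_x\psi(X)/\partial_v\psi(v).$$
Since $\Re\partial_v\psi(v)=\psi\ge\sum\ell_a^2$, the functional $\lambda$ is
bounded independently of $R$. The covectors $\partial\rho_a$ and
$\partial_v\psi$ annihilate $T'_x(\bM_0)$. Therefore $\partial\psi(X,V)=0$ and,
uniformly in $R$,
$$\partial\ell_a(X,V)=O(|X|),\qquad
\cL\ell_a(X,V)=2\Re\sum(\rho_a)_{j\bar k}V_j\bar X_k+O(|X|^2).$$
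As $\cL(\ell_a^2)=2|\partial\ell_a|^2+2\ell_a\cL\ell_a$ and $|V|\le CR|X|$, we
obtain
$$\cL\psi(X,V)\le C|X|^2-4R|\Lambda X|^2$$
with $C$ independent of $R$. Fix $R$ so large that this form is negative
definite on the subspaces of codimension $q_0$ chosen above.

We claim that there is $T>0$ such that, for all $q$-pseudoconcave $\cE$ in a
$C^1$-neighborhood of $\cE_0$, the function $\Phi_{\cE}(u,z)=\Psi(\cE(u),z)$ is
$(q-q_0)$-concave on $\{0<\Phi_{\cE}<T\}$. Otherwise this property fails for
embeddings $\cE_\nu\to\cE_0$ at points $(u_\nu,x_\nu+t_\nu v_\nu)$, where
$x_\nu=\cE_\nu(u_\nu)\to x$, $t_\nu\to0$, and the unit vectors $v_\nu$ tend to
$v$. At these points $d_u\Phi_{\cE_\nu}=0$, so $\xi_\nu=-d_x\Psi$ is conormal to
$\bM_\nu$. Both $\xi_\nu/t_\nu$ and $d_z\Psi/t_\nu$ tend to $d_v\psi(x,v)\ne0$.
This covector is thus conormal to $\bM_0$, which means that $v$ is normal.

The spaces $\{(X,V):X\in T'_{x_\nu}(\bM_\nu),\ \partial\psi_{t_\nu}(X,V)=0\}$
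converge to the corresponding space for $\bM_0$ and $\psi$. For large $\nu$ they
therefore contain a graph, over a subspace of codimension $q_0$ in
$T'_{x_\nu}(\bM_\nu)$, on which $\cL\psi_{t_\nu}$ is negative definite. That
subspace meets a negative $q$-plane of $L_{\xi_\nu}$ in dimension at least
$q-q_0$. Lemma~\ref{Criterion} with $Z=X+t_\nu V$ gives a contradiction, and the
claim is proved.

Decrease $T$ so that the sets $\{\Phi_\cE\le T\}$ lie in a fixed compact set,
and shrink the neighborhood so that $|\Phi_{\cE}-\Phi_{\cE_0}|<T/4$ there. The
preceding proof now applies, with \eqref{chain} replaced by
$$\{\Phi_{\cE}<T/4\}\subset\{\Phi_{\cE_0}<T/2\}\subset\{\Phi_{\cE}<3T/4\}
\subset\{\Phi_{\cE_0}<T\}.$$
This proves the theorem.\qed

\section{Estimates for $\Box_{\mathbf M}$.}\label{Estimates}

Fix $p\ge4$, $A$ and $c$, and let $\fE$ be the set of generic $C^p$ embeddings
$\cE:\M\to K$ with $\|\cE\|_p\le A$ and $c_q(\bM)\ge c$. In this section and the
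next, constants do not depend on $\cE\in\fE$. The metrics define $L^2$ products
on $\bM$, the formal adjoint $\db^*$, and the Kohn Laplacian
$\Box=\Box_{\bM}=\db\db^*+\db^*\db$.

\begin{proposition}\label{Apriori}
Let $\cE\in\fE$ be smooth, $r<q$ and $0\le k\le p-2$. If smooth forms $g$ and
$h$ of degrees $r$ and $r+1$ satisfy $\Box g=\db^*h$, then
$$|g|_{k+1/2}\le C\left(|h|_k+|g|_0\right).$$
\end{proposition}

From the $L^2$ theory we need only a qualitative statement; see \cite{HN},
\cite{SW}.

\smallskip
(C) {\it On a smooth $q$-pseudoconcave CR manifold, with any smooth metrics and
density, $\Box$ is hypoelliptic in degrees $r<q$. If the manifold is compact,
then in these degrees $\ker\Box$ is finite-dimensional, and there is an operator
$N$ on smooth forms with $\Box N=N\Box=I-\Pi$ and $\Pi N=N\Pi=0$, where $\Pi$ is
the orthogonal projection onto $\ker\Box$.}

\smallskip
The closure of $\fE$ in $C^3$ is compact and consists of generic embeddings with
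$c_q\ge c$. The image of each is covered by finitely many holomorphic charts
$(z,w)\in\C^{n-m}\times\C^m$ in which $\cB$ is trivial and the image is a graph
$\Im w=\varphi(z,\Re w)$ over a ball, with $|d\varphi|<1/2$. The same charts
serve for all $C^1$-close embeddings. After splitting $\fE$ into finitely many
parts, we may therefore use one system of charts. The functions $\varphi$ are
bounded in $C^p$, and we may assume that the concentric balls of half the radius
still cover.

Write $y\in\R^{2n-2m}$ for $z$, and put $s=\Re w$, $x=(y,s)$. In the frames
$d\bar z_J$ we have $\db=\sum d\bar z_j\wedge\bar L_j$, where the fields
$\bar L_j=\frac12(X_{2j-1}+\sqrt{-1}X_{2j})$ commute and
$$X_i=\partial/\partial y_i+a_i(x)\cdot\partial/\partial s.$$
The $a_i$, the metrics and the density are bounded in $C^{p-1}$. With products
denoting compositions of operators, it follows that
\begin{equation}\label{structure}
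\db^*=\sum X_i\alpha_i+\alpha_0,\qquad
\Box=\sum X_iA_{ij}X_j+\sum\left(X_ib_i+b'_iX_i\right).
\end{equation}
The matrices $\alpha_i$, $A_{ij}$ are determined pointwise by the metrics and
are bounded in $C^{p-1}$, while $\alpha_0$, $b_i$, $b_i'$ are bounded in
$C^{p-2}$. We first treat the case $k=0$ in a chart.

\begin{lemma}\label{Scaling}
Let $\cE\in\fE$ be smooth. Let $g$ be a smooth form of degree $r<q$, supported
in a fixed compact part of a chart, with $\Box g=f_0+\sum X_if_i$ for continuous
$f_i$. Then $|g|_{1/2}\le C\left(|g|_0+\sum_{i\ge0}|f_i|_0\right)$.
\end{lemma}

\noindent{\bf Proof.}
Extend $g$ by zero, and extend the matrix $a=(a_i)$ to the whole space with
bounded $C^2$ norm. Put
$$D_R=\{|y|\le R,\ |s|\le R^2\},\qquad
T_{x,t}(y,s)=x+\left(ty,\ t\,a(x)y+t^2s\right),$$
and $B(x,t)=T_{x,t}(D_1)$, so that $T_{x,t}(D_R)=B(x,Rt)$. Let $\ell_{x,t}$ be a
best uniform approximation to $g$ on $B(x,t)$ by affine functions of $y$ alone.
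The quantity
$$[g]=\sup_{x,\ 0<t\le1}\ t^{-1}\sup_{B(x,t)}|g-\ell_{x,t}|$$
is finite. For $t\le t'\le\min(2t,1)$ the gradients of $\ell_{x,t}$ and
$\ell_{x,t'}$ differ by at most $C[g]$. Summing over dyadic scales we obtain
\begin{align}
|\nabla\ell_{x,t}|&\le C\Big(\sup_{B(x,1)}|g|+[g]\log(2/t)\Big),\label{slope}\\
\sup_{B(x,Rt)}|g-\ell_{x,t}|&\le C[g]\,Rt\log(2R),\qquad 1\le R\le1/t.
\label{growth}
\end{align}
If $|x-x'|=\delta$ is small, then $x'\in B(x,C\sqrt\delta)$, and \eqref{slope}
gives
\begin{equation}\label{holder}
|g(x)-g(x')|\le C\sqrt\delta\,\Big([g]+\sup_{B(x,1)}|g|\Big).
\end{equation}
Here $C$ depends only on a bound for $|a(x)|$. It thus suffices to estimate
$[g]$.

If the estimate fails, there are $\cE_\nu$ and $g_\nu$ with $[g_\nu]=1$ such
that $g_\nu$ and the corresponding $f_{i,\nu}$ tend to zero uniformly. Choose
$x_\nu,t_\nu$ at which the expression defining $[g_\nu]$ is at least $1/2$. Then
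$t_\nu\le2|g_\nu|_0\to0$, and $B(x_\nu,t_\nu)$ meets the support of $g_\nu$.
Write $T_\nu$ and $\ell_\nu$ for the associated map and approximation, and put
$$v_\nu=t_\nu^{-1}(g_\nu-\ell_\nu)\circ T_\nu .$$

Under $T_\nu$ the fields $t_\nu X_i$ become fields $X_i^\nu$ of the same form,
with coefficients $t_\nu^{-1}(a_i\circ T_\nu-a_i(x_\nu))$. Along a subsequence
they converge locally in $C^2$ to
$$\widehat X_i=\partial/\partial y_i+\sum_jy_j\lambda_{ij}\cdot
\partial/\partial s,\qquad \lambda_{ij}=\lim (X_ja_i)(x_\nu).$$
The brackets of the $\widehat X_i$ are constant and equal the limits of the
brackets of the $X_i$ at $x_\nu$. So the $\widehat X_i$ define a CR structure, a
quadric, whose Levi forms are limits of those of $\bM_\nu$ at $x_\nu$. In
particular it is $q$-pseudoconcave.

Let $\Box_\nu$ be the operator $t_\nu^2\Box_{\bM_\nu}$ in the new coordinates.
By \eqref{structure}, along a subsequence the coefficients of $\Box_\nu$ and of
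its transpose converge locally uniformly. The limit is
$\widehat\Box=\sum\widehat X_i\widehat A_{ij}\widehat X_j$, the Kohn Laplacian
of the quadric for constant metrics.

By \eqref{growth} the $v_\nu$ are locally bounded. The map $T_\nu$ takes the
boxes of radius $t$ defined by the $X_i^\nu$ onto boxes of radius $t_\nu t$
defined by the $X_i$. Hence \eqref{holder} applies to $v_\nu$, with $1$ in place
of $[g]$, and a subsequence converges locally uniformly to some $v$. We have
$|v|\le CR\log(2R)$ on $D_R$ for $R\ge1$, and on $D_1$ the distance from $v$ to
the affine functions of $y$ is at least $1/2$.

Since $X_j\ell_\nu$ is constant, \eqref{structure} and \eqref{slope} give
$\Box\ell_\nu=O(\log(1/t_\nu))$. Therefore
$$\Box_\nu v_\nu=t_\nu(f_{0,\nu}-\Box\ell_\nu)\circ T_\nu
+\sum X_i^\nu(f_{i,\nu}\circ T_\nu)\longrightarrow0$$
as distributions, and $\widehat\Box v=0$.

By (C) and the closed graph theorem, the derivatives on $D_1$ of a solution of
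this equation are bounded by its supremum on $D_2$. The equation is invariant
under $(y,s)\mapsto(Ry,R^2s)$, so
$$\sup_{D_R}\left(|\nabla_y^2v|+|\nabla_sv|\right)
\le CR^{-2}\sup_{D_{2R}}|v|\longrightarrow0\qquad(R\to\infty).$$
Thus $v$ is an affine function of $y$, which is a contradiction.\qed

\medskip
\noindent{\bf Proof of Proposition~\ref{Apriori}.}
Let $D=\chi\partial^\beta$, where $|\beta|\le k$ and $\chi$ is a fixed cutoff in
a chart. Call an operator {\it admissible} if it has the form $S_0+\sum X_iS_i$,
where the $S_i$ are differential operators of order at most $k$ with uniformly
bounded continuous coefficients.

Since $k\le p-2$, the commutator $[D,X_i]$ has order at most $k$ and
coefficients bounded in $C^1$. From \eqref{structure} and Leibniz's rule,
$D\db^*$, $[D,X_ib_i]$ and $[D,b_i'X_i]$ are admissible. For the principal part
put $S=[D,X_i]A_{ij}$, which also has order at most $k$ and coefficients bounded
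in $C^1$. Then
$$[D,X_iA_{ij}X_j]=X_i[D,A_{ij}X_j]+X_jS+[S,X_j]$$
is admissible as well.

Now apply Lemma~\ref{Scaling} to the equation $\Box Dg=D\db^*h-[D,\Box]g$.
Summing over $\beta$ and over the charts gives
$|g|_{k+1/2}\le C(|h|_k+|g|_k)$. Interpolation replaces $|g|_k$ by $|g|_0$.\qed

\section{Homotopy formula.}\label{Homotopy}

For a generic $C^3$ manifold $\bM$ let $\cK^r(\bM)$ be the space of continuous
$\db$-closed $(0,r)$-forms which are orthogonal to $\db g$ for all $C^1$ forms
$g$. By Friedrichs' lemma, every continuous $g$ with continuous $\db g$ is a
limit of $C^1$ forms in the norm $|g|_0+|\db g|_0$. Hence
\begin{equation}\label{injective}
\cK^r(\bM)\longrightarrow H^r(\bM,\cB)\quad\text{is injective.}
\end{equation}

Let $\cE\in\fE$ be smooth and $r<q$. Then $\cK^r(\bM)=\ker\Box$ by (C). By
\eqref{dolbeault} every cohomology class has a smooth representative, so the map
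\eqref{injective} is bijective. Proposition~\ref{Apriori} with $h=0$, followed
by interpolation between $C^{1/2}$ and $L^2$, gives
\begin{equation}\label{harmonic}
|e|_{p-3/2}\le C\|e\|_{L^2},\qquad e\in\cK^r(\bM).
\end{equation}
Let $\Pi^r_{\bM}$ and $N_r$ be the operators of (C) in degree $r$, and put
$$\bQ^{r+1}_{\bM}=N_r\db^*.$$
Since $N_r\db=\db N_{r-1}$ for $1\le r<q$, the identity $N_r\Box=I-\Pi^r_{\bM}$
is formula \eqref{homotopy} for smooth forms. No Green operator in degree $q$ is
used. The next lemma is where Proposition~\ref{Rigidity} takes the place of a
vanishing assumption.

\begin{lemma}\label{Gap}
For smooth $\cE\in\fE$, $r<q$ and smooth $h$ we have
$|\bQ^{r+1}_{\bM}(h)|_0\le C|h|_0$.
\end{lemma}

\noindent{\bf Proof.}
Otherwise there are smooth $\cE_\nu\in\fE$ and forms $g_\nu,h_\nu$ on $\bM_\nu$
with
$$\Box g_\nu=\bar\partial^*_{\bM_\nu}h_\nu,\qquad g_\nu\perp\cK^r(\bM_\nu),
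\qquad |g_\nu|_0=1,\qquad |h_\nu|_0\to0.$$
We may assume that $\cE_\nu\to\cE$ in $C^3$. By Proposition~\ref{Rigidity}, for
large $\nu$ the dimension of $\cK^r(\bM_\nu)$ equals $l=\dim H^r(\bM,\cB)$.
Choose orthonormal bases $e_{1,\nu},\dots,e_{l,\nu}$ of these spaces.

By Proposition~\ref{Apriori} and \eqref{harmonic}, along a subsequence the forms
$g_\nu,e_{1,\nu},\dots,e_{l,\nu}$ converge uniformly in the charts. Their limits
$g,e_1,\dots,e_l$ are nonzero, mutually orthogonal forms on $\bM$. Pairing the
equation with $g_\nu$ gives
$$\|\bar\partial_{\bM_\nu}g_\nu\|^2_{L^2}
+\|\bar\partial^*_{\bM_\nu}g_\nu\|^2_{L^2}\le\|h_\nu\|_{L^2}^2\longrightarrow0.$$
So all $l+1$ limits belong to $\cK^r(\bM)$. This contradicts
\eqref{injective}.\qed

\medskip
\noindent{\bf Proof of Theorem~\ref{Main}.}
Statement (a) is contained in Proposition~\ref{Rigidity}. It remains to
construct, for every $\cE\in\fE$, operators satisfying \eqref{homotopy} and
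\eqref{estimate}, with $\Pi^r_{\bM}$ of rank $\dim H^r(\bM,\cB)$.

If $\cE$ and $h$ are smooth, then $g=\bQ^{r+1}_{\bM}(h)$ solves
$\Box g=\db^*h$. So \eqref{estimate} follows from Proposition~\ref{Apriori},
Lemma~\ref{Gap} and \eqref{harmonic}. By density the operators extend to
continuous forms, with the same estimates.

In general choose smooth embeddings $\cE_\nu\to\cE$ in $C^p$. They lie in the
class defined by $2A$, $c/2$ and a fixed compact neighborhood of $K$. To
transfer a form $h$ from $\bM$ to $\bM_\nu$, split it by a fixed partition of
unity and keep the coefficients of each piece in its chart. Call the result
$J_\nu h$. For $k\le p-2$ and $h\in C^k$ we have $|J_\nu h|_k\le C|h|_k$, and
$J_\nu h\to h$ in $C^k$ in the charts.

The space of continuous forms is separable. By \eqref{estimate} on $\bM_\nu$,
the Arzel\`a--Ascoli theorem and a diagonal argument, there is a subsequence
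along which the uniform limits
$$\bQ^j_{\bM}(h)=\lim\bQ^j_{\bM_\nu}(J_\nu h),\qquad
\Pi^r_{\bM}(h)=\lim\Pi^r_{\bM_\nu}(J_\nu h)$$
exist for all continuous $h$. They inherit \eqref{estimate}. As in
Lemma~\ref{Gap}, we may assume that orthonormal bases of $\cK^r(\bM_\nu)$
converge to $\dim H^r(\bM,\cB)$ orthonormal elements of $\cK^r(\bM)$. Then
$\Pi^r_{\bM}$ is the orthogonal projection onto their span, which by
\eqref{injective} is $\cK^r(\bM)$.

If $h\in C^1$, then $|\bar\partial_{\bM_\nu}J_\nu h-J_\nu\db h|_0\to0$, so
\eqref{homotopy} passes to the limit in the sense of distributions. Friedrichs'
lemma extends it to all continuous $h$ with continuous $\db h$.\qed

\section{Examples.}\label{Examples}

We construct a projective bundle in which a hypersurface can receive its
pseudoconcavity from the base.

Let $Y$ be the complement of the zero section in the line bundle $\cO(1,-1)$
over $\PP^q\times\PP^q$, with its standard metric, and let
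$t(\lambda)=\log|\lambda|^2$ on $Y$. On $\ker\partial t$ the form $\cL t$ has
$q$ positive and $q$ negative eigenvalues. The map
$\lambda\mapsto e^{1/2}\lambda$ increases $t$ by $1$ and generates a free action
of ${\mathbb Z}$ with compact quotient.

Put $N=2q+1$, and denote the functions $t$ on the factors of $Y^{2N}$ by
$t_1,t_1',\dots,t_N,t_N'$. Let $z_1,\dots,z_N$ be affine coordinates on $\PP^N$.
We let ${\mathbb Z}^{2N}$ act on $Y^{2N}\times\PP^N$ so that the generator
increasing $t_j$ multiplies $z_j$ by $e$, and the generator increasing $t'_j$
multiplies $z_j$ by $e^{\sqrt{-1}}$. The quotient $\bG$ is a holomorphic
$\PP^N$-bundle over the compact manifold ${\mathbf X}=(Y/{\mathbb Z})^{2N}$. The
invariant functions
$$Z_j=e^{-t_j-\sqrt{-1}\,t_j'}\,z_j$$
define a smooth map $Z:\bG\to\PP^N$ which is biholomorphic on each fiber. This
identifies $\bG$, as a smooth manifold, with ${\mathbf X}\times\PP^N$.

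For a real hypersurface $\bH\subset\PP^N$ put $\bM(\bH)=Z^{-1}(\bH)$. In the
fiber directions its Levi forms are those of $\bH$. Now let $\rho$ define $\bH$
in the affine chart. Fix $z$, and vary only the factor of $t_j$, in the
directions of $\ker\partial t_j$. These directions are complex tangent to
$\bM(\bH)$, and on them
$$\cL(\rho\circ Z)=-2\Re\left(Z_j\,\partial\rho/\partial Z_j\right)\cL t_j.$$
For the factor of $t_j'$ the coefficient is
$2\Im(Z_j\,\partial\rho/\partial Z_j)$. Consequently, over a fixed bounded part
of $\C^N$, both unit Levi forms of $\bM(\bH)$ have $q$ eigenvalues not exceeding
\begin{equation}\label{moment}
-c_0\max_j|Z_j\,\partial\rho/\partial Z_j|\,/\,|d\rho|,
\end{equation}
where $c_0>0$ does not depend on $\bH$.

Write $Z=(Z',W)\in\C^{2q}\times\C$ and
$Q(Z')=\sum_{j=1}^q(|Z_j|^2-|Z_{q+j}|^2)$. Let $\bH_0$ be the closure in $\PP^N$
of $\{\Im W=Q(Z')\}$, a smooth hyperquadric of Levi signature $(q,q)$. Let
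$\Sigma\subset\bG$ be the smooth divisor given by the hyperplanes $z_N=0$ in the
fibers. We put
$$\bM_0=\bM(\bH_0),\qquad \cB=\cO(-\Sigma).$$

\begin{lemma}\label{Vanishing}
$H^r(\bM_0,\cB)=0$ for $r<q$.
\end{lemma}

\noindent{\bf Proof.}
In suitable homogeneous coordinates $(a,b)\in\C^{q+1}\times\C^{q+1}$ we have
$\bH_0=\{|a|=|b|\}$. The domain $\{|a|<|b|\}$ has the exhaustion
$\log\frac{|b|^2+|a|^2}{|b|^2-|a|^2}$, which is strictly plurisubharmonic on the
$(q+1)$-dimensional slices $b=\mathrm{const}$. By \cite{AG} its coherent
cohomology vanishes in degrees $>q$, and the same holds for $\{|a|>|b|\}$. Serre
duality gives $H^j_c(\PP^N\setminus\bH_0,\cO(-1))=0$ for $j\le q$. As $\cO(-1)$
has no cohomology on $\PP^N$, we get $H^j(\bH_0,\cO(-1)|_{\bH_0})=0$ for $j<q$.

Apply Lemma~\ref{Deformation} with a point in place of $\M$ and with
$\Phi=\log^2(|a|/|b|)$, whose level sets are unions of hyperquadrics. It gives
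$H^j(U,\cO(-1))=0$ for $j<q$ and all $U=\{\Phi<T\}$. By the K\"unneth formula
the same holds on $D\times U$ for any polydisc $D$. In a local trivialization of
$\bG$, such products form a basis of neighborhoods of a fiber of
$\bM_0\to{\mathbf X}$. Hence the direct images of $\cO(\cB)|_{\bM_0}$ on
${\mathbf X}$ vanish in degrees $<q$. The Leray spectral sequence and
\eqref{dolbeault} complete the proof.\qed

\medskip
\noindent{\bf Proof of Theorem~\ref{Sharp}.}
We begin with $m=1$ and $r=1$. Choose a smooth function $\gamma$ with compact
support in $[0,\infty)$ such that
$$\gamma(\sigma)=3\sigma-1\ \text{ on }[0,1],\qquad
\gamma(\sigma)>\sigma\ \text{ on }[1,2],\qquad
|\gamma'|+\sigma|\gamma''|\le\tfrac12\ \text{ on }[2,\infty).$$
For instance, let $\gamma$ increase to the constant $3$ on $[1,2]$, and then
cut it off by a function of $\sigma/R$ with $R$ large.

Put $\phi(\zeta)=Q(\zeta)+\gamma(|\zeta|^2)$ on $\C^{2q}$. If $\phi$ and
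$\sum\zeta_j\partial\phi/\partial\zeta_j$ both vanish at $\zeta$, then
$\sigma=|\zeta|^2$ satisfies $\gamma(\sigma)=\sigma\gamma'(\sigma)$ and
$|\gamma(\sigma)|\le\sigma$. This forces $\sigma>2$, where $\cL\phi$ differs
from $Q$ by at most $1/2$ in norm. By compactness there is $\eta>0$ such that at
every point with $|\phi|<\eta$
\begin{equation}\label{alternative}
\begin{array}{l}
\text{either } \left|\sum\zeta_j\,\partial\phi/\partial\zeta_j\right|\ge\eta,\\[3pt]
\text{or $\cL\phi$ has $q$ eigenvalues $\ge1/4$ and $q$ eigenvalues $\le-1/4$.}
\end{array}
\end{equation}

Let $\chi\in C_0^\infty(\R)$ equal $1$ near $0$. Let $\bH_\epsilon$ be the
closure of the zero set of
$$\rho_\epsilon=Q(Z')+\epsilon\gamma(|Z'|^2/\epsilon)\chi(\Re W)-\Im W,$$
and put $\bM_\epsilon=\bM(\bH_\epsilon)$. We take $\M=\bM_0$, and let
$\cE_\epsilon$ add $\epsilon\gamma(|Z'|^2/\epsilon)\chi(\Re W)$ to $\Im W$. This
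function is $O(\epsilon)$, has compact support and is bounded in $C^2$. This
proves (i) and the first half of (ii).

Outside the support of the perturbation $\bH_\epsilon$ coincides with $\bH_0$,
and the fiber directions give a fixed concavity constant. On the support,
$|d\rho_\epsilon|$ is bounded and $|\partial\rho_\epsilon/\partial W|\ge1/2$.
Where $|W|\ge\eta\epsilon$, the quantity \eqref{moment} is therefore at most
$-\epsilon/C$. Where $|W|<\eta\epsilon$ and $\epsilon$ is small, we have
$\rho_\epsilon=\epsilon\phi(Z'/\sqrt\epsilon)-\Im W$ and $|\phi|<\eta$. In the
first case of \eqref{alternative}, \eqref{moment} is again at most
$-\epsilon/C$. In the second, the fiber directions give a fixed constant. This
proves (ii).

The exact sequence $0\to\cO(\cB)\to\cO\to\cO_\Sigma\to0$, restricted to
$\bM_\epsilon$, gives an exact sequence
$$H^0(\bM_\epsilon,\cO|_{\bM_\epsilon})\to
H^0(\bM_\epsilon\cap\Sigma,\cO_\Sigma|_{\bM_\epsilon\cap\Sigma})\to
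H^1(\bM_\epsilon,\cB).$$
The first space is a finite-dimensional algebra, by Theorem~\ref{Main}. Each of
its elements thus satisfies a polynomial equation, and is constant because
$\bM_\epsilon$ is connected. On the other hand, the affine part of
$\bH_\epsilon\cap\{W=0\}$ is a dilate of $\{\phi=0\}$. Since $\phi(0)=-1$ and
$\phi\ge1$ on the unit sphere, this set has points inside the sphere and none on
it. It also has points far outside. So $\bM_\epsilon\cap\Sigma$ is disconnected,
the second space has dimension at least two, and $H^1(\bM_\epsilon,\cB)\ne0$.

For general $m$ and $r$, let ${\mathbf T}$ be a compact complex torus of
dimension $q$. Replace $\bM_\epsilon$ by
$$\bM_\epsilon\times{\mathbf T}\times\bH_0^{m-1}\subset
\bG\times{\mathbf T}\times(\PP^N)^{m-1},$$
and pull back $\cB$. Levi forms of a product are direct sums, so (i) and (ii)
persist. The proof of Lemma~\ref{Vanishing} applies with the base
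${\mathbf X}\times{\mathbf T}\times\bH_0^{m-1}$. For $\epsilon>0$, multiply a
nonzero class of $H^1(\bM_\epsilon,\cB)$ by a nonzero constant $(0,r-1)$-form on
${\mathbf T}$. The product is a nonzero class, since the first factor is
recovered by fixing a point of $\bH_0^{m-1}$ and integrating over ${\mathbf T}$
against a constant form. This proves (iii).

Finally, a product of $q$-pseudoconcave hypersurfaces is regular. Let $L_i$ be
the Levi form of the $i$th factor. Locally choose smooth families of linear maps
$P_i^\pm$ on $\C^q$ such that $\pm L_i\circ P_i^\pm$ is positive definite. Let
$\beta$ be smooth, zero on $(-\infty,0]$ and positive elsewhere. For
$\theta\ne0$ the image of
$\left(\beta(\theta_i)P_i^-+\beta(-\theta_i)P_i^+\right)_{i=1}^m$ is a negative
$q$-plane of $\sum\theta_iL_i$, and it depends smoothly on $\theta$.\qed

\medskip
\noindent{\bf Remark.}
The same bundle, with $q\ge2$, shows that \eqref{close} allows perturbations
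with no derivative bounds, and that $C$ in \eqref{estimate} must then depend on
$A$. Take a small ball centered on $\bH_0$ whose closure misses the coordinate
hyperplanes. Let $\bH$ be the image of $\bH_0$ under any diffeomorphism
supported in this ball. By \eqref{moment}, $c_q(\bM(\bH))\ge c>0$ with $c$
independent of $\bH$. After shrinking the ball, all the manifolds
$\bM=\bM(\bH)$ satisfy \eqref{close}, so $H^0(\bM,\cB)=H^1(\bM,\cB)=0$.

Now let $\bH$ have a thin coiled finger of intrinsic length $\ell$. The finger
carries a smooth function with maximum $1$ and gradient $O(1/\ell)$, vanishing
on the rest of $\bH$. As $\cB$ is trivial off $\Sigma$, this function defines a
section $g$ on $\bM$ with $|g|_0\ge1/C$ and $|\db g|_0\le C/\ell$. Since $g$ is
the only primitive of $\db g$, no solution operators are bounded uniformly in
$\ell$, even from $C^0$ to $C^0$.

\end{document}
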